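\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\RP}{\mathbb{RP}^{2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Geodesic triangulations of the projective plane and complete fans]{On the Topology of Spaces of Geodesic Triangulations of the Projective Plane and of Complete Fans in $\R^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space of all geodesic drawings of a fixed cell complex on a closed surface of constant positive curvature. Connelly, Henderson, Ho, and Starbird conjectured that for a triangulation this space has the homotopy type of the identity component of the isometry group. The case of the sphere was recently treated by Cerf. We prove the conjecture for the projective plane. More generally, on both surfaces we allow arbitrary strictly convex faces, and we show that the space of drawings with $n$ vertices is homeomorphic to $SO(3)\times\R^{2n-3}$. In particular, the realization space of every complete pointed fan in $\R^{3}$, simplicial or not, is contractible modulo orthogonal maps. The main tool is a comparison result based on the formula for the length of a secant of a spherical triangle.
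\end{abstract}

\section{Introduction and Outline}
A geodesic triangulation of a surface is a triangulation whose edges are geodesic arcs. Those of a fixed combinatorial type form a manifold, which serves as a finite-dimensional model of the diffeomorphism group of the surface. These manifolds have been studied since the work of Cairns \cite{Cairns} (see e.g., \cite{CHHS}, \cite{BCH}, and \cite{AH}). They also appear in graph drawing, where a path in one of them is called a morph (see e.g., \cite{EL} and \cite{EH}). If convex polygons are allowed as faces, then on the sphere one obtains the realization spaces of complete fans in $\R^{3}$, and on the projective plane those of centrally symmetric fans.

In nonpositive curvature such spaces are analyzed by writing each vertex as a weighted center of mass of its neighbors and deforming the weights. In positive curvature the distance function is not globally convex, and this method breaks down. On the projective plane there is a further obstacle: no drawing can be pushed into an affine chart.

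The goal of this paper is to determine these spaces for both surfaces. Our comparison result resembles one of Afsari, Tron, and Vidal \cite[Section 3]{ATV}. To keep an iteration inside a prescribed set, they compare secants of triangles, using the fact that the cotangent of a spherical secant is linear in the cotangents of the adjacent sides. They fix the angles and change the curvature. We fix the curvature and change one angle, and thereby keep a deformation inside the set of longitudes that come from drawings.

In Section \ref{sec:prelim} we describe drawings by longitudes and heights, state the conjecture, and review prior work. In Section \ref{sec:untwist} we characterize the longitudes that admit heights (Theorem \ref{thm:criterion}) and prove the comparison result (Theorem \ref{thm:comparison}). In Section \ref{sec:rp} we settle the conjecture for $\RP$ (Theorem \ref{thm:rp}), and in Section \ref{sec:fans} we treat complete fans (Theorem \ref{thm:fans}). Section \ref{sec:conc} contains some remarks.

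\section{Preliminaries, the conjecture, and earlier work}\label{sec:prelim}
\subsection{Preliminaries on Convex Realizations}
\subsubsection{Notations}
Let $\Sigma$ be a cell decomposition of the oriented $2$-sphere whose graph is simple and $3$-connected. Thus two faces meet in at most a vertex or an edge. A \emph{realization} of $\Sigma$ assigns a point $x_{i}\in\Sp$ to each vertex so that the faces become strictly convex spherical polygons\footnote{That is, each face lies in an open hemisphere and all of its angles are smaller than $\pi$.} and the induced map to $\Sp$ is an orientation-preserving homeomorphism. The realizations form an open subset $X(\Sigma)$ of a power of $\Sp$. Taking cones identifies them with the positively oriented complete pointed fans of type $\Sigma$.

A convex subdivision of $\RP$ is, by definition, the quotient of a centrally symmetric realization. If $\iota$ is the corresponding involution of $\Sigma$, we put
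\[
X(\Sigma,\iota)=\{x\in X(\Sigma):x_{\iota i}=-x_{i}\text{ for all }i\}.
\]
A drawing in $\RP$ has exactly one orientation-preserving lift, so this is the space of convex subdivisions of $\RP$ of the given type. Every simplicial geodesic triangulation of $\RP$ is a convex subdivision. Indeed, an embedded geodesic arc is shorter than $\pi$, and a lifted triangle is disjoint from its antipode.\footnote{Edges are geodesic arcs, but they are not required to minimize length in $\RP$.}

\subsubsection{Two topological reductions}
The following facts are standard.
\begin{lemma}\label{lem:top}
\textup{(a)} If an open subset of $\R^{a}\times\R^{b}$ has convex fibers over its image in $\R^{a}$, then the projection onto that image is a homotopy equivalence.

\textup{(b)} Let a smooth manifold $M$ be partitioned into embedded submanifolds $S_{1},\ldots,S_{r}$ with each $M_{k}=S_{1}\cup\dots\cup S_{k}$ open. Let $M'\subset M$ be open. If every inclusion $M'\cap S_{k}\to S_{k}$ is a homotopy equivalence, so is $M'\to M$.
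\end{lemma}
\begin{proof}
For (a), build a section by a partition of unity and contract each fiber linearly. For (b), take a tubular neighborhood $N$ of $S_{k}$ in $M_{k}$ and a thinner one $N'\subset N\cap M'$ over $M'\cap S_{k}$. The inclusions $N'\to N$ and $N'\setminus S_{k}\to N\setminus S_{k}$ are weak equivalences. Since $M_{k}=M_{k-1}\cup N$ and $M'\cap M_{k}=(M'\cap M_{k-1})\cup N'$, the claim follows by induction from the gluing of weak equivalences over open covers \cite[Section 4.K]{Hatcher}.
\end{proof}

Let $o=(0,0,1)$ be the north pole. Fix a face $f_{0}$ and a vertex $i_{0}$ of $f_{0}$. Let $\X$ be the set of families of nonzero vectors $v_{i}=(p_{i},z_{i})\in\R^{2}\times\R$ such that the $v_{i}/\|v_{i}\|$ form a realization, $-o$ is interior to $f_{0}$, and $p_{i_{0}}$ lies on the positive first axis. Let $\X^{\iota}$ be the subset where $v_{\iota i}=-v_{i}$. Each is open in a vector space.

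\begin{proposition}\label{prop:reduction}
Let $X$ be $X(\Sigma)$ or $X(\Sigma,\iota)$, and let $n$ be the number of vertices in $\Sp$ or $\RP$, respectively. If $\X$ (respectively $\X^{\iota}$) is contractible, then every orbit map $SO(3)\to X$ is a homotopy equivalence, and $X$ is homeomorphic to $SO(3)\times\R^{2n-3}$.
\end{proposition}
\begin{proof}
Marking an interior point of $f_{0}$ does not change the homotopy type of $X$, by the argument for Lemma \ref{lem:top}(a). A unique rotation takes the marked point to $-o$ and $x_{i_{0}}$ to longitude $0$. This gives the first claim.

Three consecutive vertices of a face form a matrix with unit columns and positive determinant, and the space of such matrices is $SO(3)\times\R^{3}$. Applying the inverse matrix and normalizing gives $X\cong SO(3)\times\R^{3}\times X'$, where $X'$ is a smooth manifold of dimension $2n-6$. By the first claim $X'$ is contractible. If $n=3$, it is a point. Otherwise we use Stallings' theorem \cite{Stallings}: a product of two contractible open smooth manifolds of positive dimensions is homeomorphic to Euclidean space if its dimension is at least $5$.
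\end{proof}

\subsubsection{Longitudes}
Fix a cell $\tau$ not contained in $f_{0}$; it will be the cell having $o$ in its relative interior. The faces containing $\tau$ form a disk, the \emph{cap}. Let $C$ be its boundary cycle, oriented with the cap on the left, and let $J$ be the set of vertices of $C$ that lie on only one face of the cap. Let $B=\partial f_{0}$, oriented with $f_{0}$ on the right. Removing the interiors of the cap and of $f_{0}$ leaves an annulus $\A$, which may be pinched along $B\cap C$. We denote its vertex set by $V$.

A \emph{system of longitudes} is a function $\theta_{ij}=-\theta_{ji}$ on the edges of $\A$ whose sum along each closed walk is $2\pi$ times the winding number of the walk, where $B$ and $C$ wind once. Two systems differ by $g_{j}-g_{i}$ for some $g\in\R^{V}$. A system defines angles $\varphi_{i}$ modulo $2\pi$ with $\varphi_{i_{0}}=0$, and real-valued longitudes on any disk in $\A$. In particular, $\theta_{ik}$ is defined when $i$ and $k$ share a face of $\A$. The \emph{width} of a face is the largest such $\theta_{ik}$. An edge $ij$ goes \emph{east} from $i$ if $\theta_{ij}>0$, goes \emph{west} if $\theta_{ij}<0$, and is \emph{vertical} otherwise.

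\begin{definition}
A system of longitudes is \emph{valid} if:
\begin{enumerate}
\item[(V1)] every vertex has an east edge and a west edge, and the edges of $B$ and $C$ go east;
\item[(V2)] $|\theta_{ij}|<\pi$ on all edges, and all faces of $\A$ have width less than $\pi$;
\item[(V3)] the sum of $\theta$ along the part of $C$ in any one face of the cap equals $\pi$ if $\tau$ is an edge, and is less than $\pi$ if $\tau$ is a vertex.
\end{enumerate}
\end{definition}
By strict convexity, the actual longitudes of a point of $\X$ are valid. The next lemma uses the index count of \cite{GGT}.

\begin{lemma}\label{lem:structure}
Let $\theta$ be valid.
\begin{enumerate}
\item Counterclockwise around a vertex one meets the east edges, at most one vertical edge, the west edges, and at most one vertical edge.
\item Counterclockwise around a face of $\A$ one meets a \emph{lower chain} going east, an \emph{east side}, an \emph{upper chain} going west, and a \emph{west side}. Each side is a vertex or one vertical edge.
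\item The vertical edges contain no cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Perturb $\theta$ so that no edge is vertical, and count the cap as one face. Each corner gives a sign change either around its vertex or along its face, but not both. Every vertex and every face of $\A$ has at least two changes. By Euler's formula these account for all corners, so each has exactly two.

The perturbation can give arbitrary signs to the vertical edges at one vertex, and (1) follows. The vertical edges of a face are therefore disjoint, so they too can receive arbitrary signs, and (2) follows. A vertical cycle would bound a disk in $\A$ on which the longitude is nonconstant but has constant boundary values. An interior extremum would contradict (V1).
\end{proof}

Thus each vertex $m$ has a \emph{north position}, between its east and west edges. It is occupied by the cap if $m\in C$, and otherwise by a vertical edge or by a face in whose lower chain $m$ is an inner vertex. The \emph{south position} is similar, with $f_{0}$ in place of the cap. A vertical edge is in the north position of one endpoint and the south position of the other. It is the east side of one face and the west side of another.

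\subsubsection{Heights and the secant formula}
The \emph{height} of $x\neq\pm o$ is $h=\cot d(o,x)$, so that $x$ is a positive multiple of $(\cos\varphi,\sin\varphi,h)$. Great circles missing the poles are graphs of functions $\lambda_{1}\cos\varphi+\lambda_{2}\sin\varphi$, which we call \emph{linear}. Consider a triangle $oab$ and a secant from $o$ making angles $\alpha$ and $\beta$ with $oa$ and $ob$. The formula used in \cite[(3.1)]{ATV} says that the secant meets $ab$ at height
\begin{equation}\label{eq:secant}
\frac{h_{a}\sin\beta+h_{b}\sin\alpha}{\sin(\alpha+\beta)}.
\end{equation}
Accordingly, if $\theta_{am}=\alpha$ and $\theta_{mb}=\beta$ lie in $(0,\pi)$, we put
\begin{equation}\label{eq:kink}
\kappa_{amb}(h)=\frac{h_{a}\sin\beta+h_{b}\sin\alpha-h_{m}\sin(\alpha+\beta)}{\sin\alpha\sin\beta}.
\end{equation}
This is the jump at $m$ in the derivative of the piecewise linear interpolant of $h$. We write $\kappa_{m}^{f}$, $\kappa_{m}^{C}$, or $\kappa_{m}^{B}$ when $a$ and $b$ are the neighbors of $m$ along a chain of $f$, along $C$, or along $B$. Consider the following conditions on $h\in\R^{V}$:
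\begin{enumerate}
\item[(H1)] $\sigma_{m}^{f}\kappa_{m}^{f}(h)>0$ at each inner vertex of a chain, where $\sigma_{m}^{f}$ is $1$ on lower chains and $-1$ on upper chains;
\item[(H2)] $\delta_{e}(h)>0$ for each vertical edge $e$, where $\delta_{e}$ is the height of the north end minus that of the south end;
\item[(H3)] $\kappa_{m}^{C}(h)>0$ for $m\in J$.
\end{enumerate}
\emph{System I} consists of these and $\kappa_{m}^{B}(h)<0$ for all $m\in B$. \emph{System II} consists of these and $\kappa_{m}^{B}(h)>0$ for all $m\in B$.

\begin{lemma}\label{lem:heights}
Let $\theta$ be valid, and place $\tau$ at $o$ if it is a vertex. Then $(\theta,h)$ describes a realization with $-o$ interior to $f_{0}$ and $o$ interior to $\tau$ if and only if $h$ solves System I.
\end{lemma}
\begin{proof}
Measure $\varphi$ from the middle longitude of a face of $\A$ and use the central projection $(\tan\varphi,h/\cos\varphi)$. In this chart, (H1) and (H2) say that the face is strictly convex and positively oriented.

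Next, extend $h|_{C}$ to a positively homogeneous piecewise linear function on $\R^{2}$. Condition (H3) says that its epigraph over the sector of each face of the cap is a pointed convex cone with the required extreme rays. If $\tau=ij$ is an edge, pointedness follows from $h_{i}+h_{j}=\sum_{m}\kappa_{m}^{C}(h)\sin(\varphi_{m}-\varphi_{i})>0$, where $m$ runs along $C$ from $i$ to $j$. The condition on $B$ says the same for $f_{0}$ and the hypograph.

When all faces are convex and positively oriented, the map to $\Sp$ is a branched covering. Only $f_{0}$ contains $-o$, so the degree is one.
\end{proof}

\subsection{The Conjecture}
We use the formulation recorded in \cite[Section 4.1]{EL}.
\begin{conjecture}[Connelly, Henderson, Ho, and Starbird \cite{CHHS}]\label{conj}
On a closed surface of constant curvature, each isotopy class of geodesic triangulations is homotopy equivalent to the group of isometries homotopic to the identity.
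\end{conjecture}
For $\Sp$ and for $\RP$ this group is $SO(3)$.

\subsection{Prior work}
Bloch, Connelly, and Henderson \cite{BCH} proved the analogue for convex polygons, and Luo \cite{Luo} gave a proof by Tutte's theorem. The conjecture was proved for flat tori by Erickson and Lin \cite{EL} and by Luo, Wu, and Zhu \cite{LWZ2}, and for orientable surfaces of negative curvature in \cite{LWZ1}.

For triangulations of $\Sp$, Cairns \cite{Cairns} proved connectedness, Awartani and Henderson \cite{AH} treated large subspaces, and Luo, Wu, and Zhu \cite{LWZ3} treated Delaunay triangulations. A recent preprint of Cerf \cite{Cerf} gives a proof that the full space is $SO(3)\times\R^{2n-3}$. This is the closest result to ours, and the simplicial case of Theorem \ref{thm:fans} is due to him. We do not use it.

We are not aware of an earlier determination of the homotopy type for $\RP$ or for non-simplicial fans. Modulo rotations, the space for $\RP$ is the fixed set of an involution of the space for $\Sp$. For triangulations, Cerf's theorem and Smith theory therefore show that it is acyclic modulo $2$, but they do not control its fundamental group or its odd torsion. For fans, the classical counterpart is Steinitz's theorem that realization spaces of $3$-polytopes are cells (see \cite{RG}). It does not cover fans that come from no polytope.

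Projections with convex fibers go back to \cite{BCH}, and moving vertices along meridians to \cite{AH}. Erickson and Howard \cite{EH} describe by a linear program when such a move can push a triangulation into a hemisphere. They show that this is possible when a certain orientation of the dual graph is acyclic. Section \ref{sec:untwist} deals with the directed cycles of that orientation.

\section{Untwisting the Longitudes (A Comparison Result)}\label{sec:untwist}
In this section we fix $\tau$ and the sign pattern $\chi$ of some valid system. Let $\Theta$ be the convex set of valid systems with these signs. Let $\bar{\Theta}$ be the larger convex set in which any edge may also have $\theta_{ij}=0$, while (V2) and (V3) still hold. \emph{The words east, west, vertical, chain, and side always refer to $\chi$.}

\subsection{Convex functions and obstructions}
We use two kinds of \emph{triples} $(a,m,b)$, with \emph{middle} $m$ and \emph{ends} $a,b$. In a \emph{face triple}, $m$ is an inner vertex of a chain of a face, and $a$ and $b$ lie on the west and east sides of that face. In a \emph{vertical triple}, $m$ is an endpoint of a vertical edge, $a$ lies on the west side of the face to its west, and $b$ lies on the east side of the face to its east. We write $\alpha=\theta_{am}$ and $\beta=\theta_{mb}$.

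\begin{definition}
Let $\theta\in\bar{\Theta}$. A function $y:V\to[-\infty,\infty)$ is \emph{convex at $\theta$} if it is constant on each vertical edge and, for each triple with $y_{m}>-\infty$, there are $c_{a},c_{b}\geq0$ with $c_{a}+c_{b}=1$ such that
\begin{equation}\label{eq:convex}
c_{a}\sin\alpha=c_{b}\sin\beta,\qquad(c_{a}\cos\alpha+c_{b}\cos\beta)\,y_{m}\leq c_{a}y_{a}+c_{b}y_{b}.
\end{equation}
Here $0\cdot(-\infty)=0$. An \emph{obstruction} is a convex function that vanishes on $C$ and is positive somewhere. It has \emph{type I} if it is linear on $B$, and \emph{type II} if it is nonnegative.
\end{definition}

For finite $y$ and $\theta\in\Theta$, condition (\ref{eq:convex}) reads $\kappa_{amb}(y)\geq0$. In a face triple the coefficient of $y_{m}$ is positive. Hence, if $y\leq0$ on both sides of a face, then $y\leq0$ on the whole face.

Convexity is preserved by maxima and by adding linear functions. So if $y$ is an obstruction of type I, then $y^{+}$ is one of type II. Subtracting from a type I obstruction the linear function it equals on $B$ gives a type I obstruction with the roles of $B$ and $C$ exchanged.

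The set of $\theta$ having an obstruction of a given type is closed in $\bar{\Theta}$. To see this, normalize $\max y=1$ and pass to a subsequence along which $y$ and the coefficients converge. Condition (\ref{eq:convex}) survives in the limit. The linear functions on $B$ stay bounded, since they are at most $1$ on a positively spanning set of directions.

\begin{lemma}\label{lem:truncate}
Let $y$ be convex at $\theta\in\bar{\Theta}$, nonpositive on $C$, and positive somewhere. Let $Z$ be the component containing $C$ of the subgraph induced by $\{y\leq0\}$. Then $Z\cap B=\emptyset$, and replacing $y$ by $0$ on $Z$ preserves convexity.
\end{lemma}
\begin{proof}
In each face $f$ with a positive side, choose a positive vertex $k_{f}$ on a side. From each positive vertex $m$ draw one arc to another positive vertex, as follows. If the north position of $m$ is a vertical edge, follow that edge. If it is a face $f$, then $f$ has a positive side, and we go through the interior of $f$ to $k_{f}$. These arcs can be drawn without crossings, so they contain a directed simple closed curve $\Gamma$.

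Suppose $\Gamma$ bounds a closed disk $R\subset\A$. By east--west symmetry we may assume that $R$ is on its left. Use longitudes on $R$ from any system in $\Theta$, and take a vertex $m\in R$ of least longitude. By (V1) it lies on $\Gamma$. After following vertical edges of $\Gamma$, we may assume that the arc leaving $m$ runs through a face $f$, necessarily to its east side. The edge of the lower chain of $f$ going west from $m$ is then on the left of $\Gamma$, and hence in $R$. This contradicts minimality. So $\Gamma$ separates the interior of the cap from that of $f_{0}$. Since paths in $Z$ avoid $\Gamma$, we get $Z\cap B=\emptyset$.

The replacement only raises values, so it suffices to check triples with $m\in Z$. In a vertical triple, a nonpositive end makes its whole face nonpositive and so lies in $Z$. Both ends are therefore nonnegative after the replacement.

For a face triple of positive width the coefficients are unique. The quantity $L(m)=c_{a}y_{a}+c_{b}y_{b}$ varies monotonically along the chain from $y_{a}$ to $y_{b}$. If $L(m)\geq0$, there is nothing to prove. Otherwise each negative end is joined to $m$ through vertices with $L<0$, so it lies in $Z$ and is raised to $0$. For a face of width zero, either we put all the weight on a nonnegative end, or the whole face lies in $Z$.
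\end{proof}

The lemma also holds with north and south exchanged.

\subsection{A criterion for the existence of heights}
We first need a counting lemma.
\begin{lemma}\label{lem:count}
Let $Q\subset V$ have at least three elements and contain $C\setminus J$. Suppose that $Q$ contains the ends of each triple whose middle it contains, and both or neither of the endpoints of each vertical edge. Then $Q=V$.
\end{lemma}
\begin{proof}
Put $Q'=Q\cup\{\tau\}$ if $\tau$ is a vertex, and $Q'=Q$ otherwise. For a face $f$ of $\Sigma$, let $n_{f}=(|f\cap Q'|-2)^{+}$.

If a face of $\A$ has an inner chain vertex or a vertical side in $Q$, then both of its sides are in $Q$. Hence $n_{f}$ is at least the number of its inner chain vertices and vertical sides in $Q$. Counting north and south positions, we see that the faces of $\A$ contribute at least $2|Q|-|Q\cap B|-|Q\cap C|$ to $\sum n_{f}$. The face $f_{0}$ contributes at least $|Q\cap B|-2$. The cap contributes at least $|Q\cap C|-2$, and it contributes $|Q\cap C|$ if $\tau$ is a vertex. Thus $\sum n_{f}\geq2|Q'|-4$.

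Triangulate each face by diagonals so that $n_{f}$ of its triangles have all their vertices in $Q'$. These triangles are faces of a simple plane graph on $Q'$. That graph extends to a triangulation with exactly $2|Q'|-4$ faces. So our triangles cover the sphere, and no vertex lies outside $Q'$.
\end{proof}

The proof of the next theorem converts multipliers into a function on the vertices, in the spirit of the Maxwell--Cremona correspondence.

\begin{theorem}\label{thm:criterion}
Let $\theta\in\Theta$. System I (respectively II) has a solution if and only if $\theta$ has no obstruction of type I (respectively II).
\end{theorem}
\begin{proof}
\emph{An identity.} Let $y\in\R^{V}$ be constant on vertical edges. For a face $f$ of $\A$, let $\ell_{f}$ be the linear function that agrees with $y$ on both sides of $f$; its values are given by (\ref{eq:secant}). For a vertical edge $e$, let $\kappa_{e}(y)$ be the quantity (\ref{eq:kink}) for its triples. We claim that for all $h\in\R^{V}$ and all linear $\lambda_{C},\lambda_{B}$,
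\begin{multline}\label{eq:green}
\sum_{f,m}(\ell_{f}-y)_{m}\,\sigma_{m}^{f}\kappa_{m}^{f}(h)+\sum_{e}\kappa_{e}(y)\,\delta_{e}(h)\\
+\sum_{m\in C}(\lambda_{C}-y)_{m}\,\kappa_{m}^{C}(h)+\sum_{m\in B}(y-\lambda_{B})_{m}\,\kappa_{m}^{B}(h)=0.
\end{multline}
Interpolate $y$ and $h$ linearly along the nonvertical edges, and let $E(\gamma)=\int_{\gamma}(y'h'-yh)\,d\varphi$ for an eastward path $\gamma$. For a chain $\gamma$ of $f$, traversed eastward, writing $y=\ell_{f}+(y-\ell_{f})$ and integrating by parts gives
\[
E(\gamma)=\big[\ell_{f}'h\big]_{\text{west end}}^{\text{east end}}+\sum_{m}(\ell_{f}-y)_{m}\kappa_{m}^{f}(h).
\]
Similarly, $E(C)=\sum_{C}(\lambda_{C}-y)_{m}\kappa_{m}^{C}(h)$, and likewise for $B$. Summing $E(\text{upper chain})-E(\text{lower chain})$ over all faces gives $E(C)-E(B)$. This is (\ref{eq:green}), because $\kappa_{e}(y)$ is the jump of $\ell_{f}'$ across $e$ from west to east.

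\emph{There are no other relations.} Let $\nu$ be the number of vertical edges. Identity (\ref{eq:green}) involves $2|V|-\nu$ functionals of $h$. If all of them vanish at $h$, then $h$ is linear on $B$, on $C$, and on each face of $\A$. These linear functions agree across nonvertical edges, so by Lemma \ref{lem:structure}(3) they all coincide. The functionals therefore have rank $|V|-2$, and their relations form a space of dimension $|V|-\nu+2$.

The data $(y,\lambda_{C},\lambda_{B})$ form a space of dimension $|V|-\nu+4$. By the same argument, all coefficients in (\ref{eq:green}) vanish only when $y=\lambda_{C}=\lambda_{B}$. Hence every relation has the form (\ref{eq:green}).

\emph{An obstruction excludes solutions.} An obstruction $y$ is finite, by Lemma \ref{lem:count} applied to $\{y>-\infty\}$. Take $\lambda_{C}=0$. Take $\lambda_{B}=y|_{B}$ for type I and $\lambda_{B}=0$ for type II. If $h$ solves the system, then every term of (\ref{eq:green}) is nonnegative, and so all coefficients vanish. This gives $y=0$, a contradiction.

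\emph{An unsolvable system has an obstruction.} By Gordan's theorem of the alternative, some nontrivial nonnegative combination of the constraints vanishes identically. It has the form (\ref{eq:green}). So $y$ is convex, $y\leq\lambda_{C}$ on $C$ with equality on $C\setminus J$, and on $B$ we have $y\leq\lambda_{B}$ for System I or $y\geq\lambda_{B}$ for System II. A linear function that does not change sign on $B$, or on $C$, is zero. Since the combination is nontrivial, $y$ is not linear.

Suppose that $y\leq\lambda_{C}$ everywhere. The linear $\lambda$ with $\lambda\geq y$ on $V$ and $\lambda=y$ on $C\setminus J$ then form a nonempty compact polygon $\Lambda$, possibly degenerate. Each contact set $Q_{\lambda}=\{y=\lambda\}$ has the closure properties in Lemma \ref{lem:count}. We claim that some $Q_{\lambda}$ has at least three elements.

If $\tau$ is a vertex, then $|C\setminus J|\geq3$. If $\tau$ is an edge, its two endpoints give dependent equations, so an extreme point of $\Lambda$ has a third contact. Let $\tau$ be a face, and suppose that an extreme point has only two contacts. Then $\Lambda$ has nonempty interior and hence at least three sides. Since $|B\cap C|\leq2$, some $Q_{\lambda}$ contains a vertex outside $B\cap C$. That vertex is the middle of a triple, so $|Q_{\lambda}|\geq3$. This proves the claim. Lemma \ref{lem:count} now makes $y$ linear, a contradiction.

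Thus, after subtracting $\lambda_{C}$, we may assume that $y\leq0$ on $C$ and that $y$ is positive somewhere. Then $y^{+}$ is an obstruction of type II. For System I, use Lemma \ref{lem:truncate} to make $y$ vanish on $C$ without changing it on $B$. The function $y-\lambda_{B}$ is positive somewhere, for otherwise $\lambda_{B}\geq0$ on $C$, whence $\lambda_{B}=0$ and $y\leq0$. The southern version of Lemma \ref{lem:truncate} therefore raises $y$ to $\lambda_{B}$ on $B$ without changing it on $C$. The result has type I.
\end{proof}

\begin{example}[A twisted band]
Take three rings of $k\geq3$ vertices, at longitudes $j\omega$, $j\omega+s$, and $j\omega+2s$, where $\omega=2\pi/k$ and $\omega<s<\pi$. Join vertex $j$ of a ring to vertices $j$ and $j-1$ of the next ring, and let the outer rings be $C$ and $B$. These longitudes are valid. The indicator function of the middle ring is an obstruction of type I as soon as $\sin s\leq\sin(s-\omega)$, that is, $s\geq(\pi+\omega)/2$. So a band that is twisted too far admits no heights.
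\end{example}

\subsection{A secant comparison result}
For $\theta\in\bar{\Theta}$, let $U^{+}$ be the set of vertices reachable from $C$ along edges with $\theta_{ij}\geq0$. Define $U^{-}$ in the same way with $\theta_{ij}\leq0$. The \emph{core} is $U(\theta)=U^{+}\cap U^{-}$. It is the union of the closed walks that meet $C$ and along which $\theta\geq0$. In particular, it is connected and contains $C$.

\begin{lemma}\label{lem:core}
\textup{(a)} On the edges leaving $U(\theta)$, the values of $\theta$ are nonzero and have the same sign.

\textup{(b)} If $y$ is convex at $\theta$ and $y\leq0$ on $C$, then $y\leq0$ on $U(\theta)$.
\end{lemma}
\begin{proof}
(a) It suffices to show that one of $U^{+}$ and $U^{-}$ contains the other. The set $U^{+}\setminus U^{-}$ is closed under east steps. If it is nonempty, it contains an eastward cycle $\Gamma^{+}$, which winds around $\A$. Likewise, a nonempty $U^{-}\setminus U^{+}$ contains a winding cycle $\Gamma^{-}$. The connected set $U^{-}$ contains $C$ and misses $\Gamma^{+}$, so $\Gamma^{-}$ lies north of $\Gamma^{+}$. By symmetry $\Gamma^{+}$ lies north of $\Gamma^{-}$, which is impossible.

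(b) We assign \emph{parents} to each $m\notin C$. If its north position is a vertical edge, its parent is the other endpoint. If it is a face whose lower chain runs from $a$ to $b$, the parent is $a$ when $\alpha=0<\beta$ and $b$ when $\beta=0<\alpha$; otherwise both $a$ and $b$ are parents. Let $H$ be the smallest set that contains $C$ and each vertex all of whose parents it contains. By (\ref{eq:convex}), $y\leq0$ on $H$. A vertex outside $C$ lies in $H$ if and only if its parents do. In particular, no vertical edge leaves $H$. We show that $U(\theta)\subset H$.

Call an east edge leaving $H$ a \emph{rung}. A rung lies on the lower chain of a face $f$, running from $a$ to $b$, say. The rule for parents shows that $a\in H$, that $b\notin H$, and that this chain has no other rung. It also shows that $\theta$ vanishes on the rung only if $f$ has width zero. The upper chain of $f$ starts in $H$ and ends outside it, so it contains a rung. Choose one as the successor. The successor map is injective, and hence it is a permutation.

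Thus every rung is crossed by a simple closed curve that crosses only rungs, all with their west ends on its left. One side of this curve is closed under east steps and the other under west steps. By (V1), neither side is a disk in $\A$, so the curve winds around $\A$. If $\theta$ vanished on one of its rungs, then all the faces along the curve would have width zero, contradicting the winding. So $\theta>0$ on these rungs.

A closed walk with $\theta\geq0$ therefore cannot use a rung, since it could not cross the curve back. By symmetry, $\theta<0$ on all west edges leaving $H$. So such a walk never leaves $H$.
\end{proof}

Call a set $A$ with $C\subset A\subset V\setminus B$ \emph{admissible} if the edges leaving it all go east or all go west. To \emph{untwist $A$ by $s$} is to rotate $A$ so that $|\theta_{ij}|$ decreases by $s$ on each leaving edge. Here $s\geq0$ is at most the least of these values. This operation preserves $\bar{\Theta}$ and can only enlarge the core.

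\begin{theorem}\label{thm:comparison}
Let $\theta\in\bar{\Theta}$, let $A\subset U(\theta)$ be admissible, and let $\theta'$ be obtained by untwisting $A$. If $\theta'$ has an obstruction, then $\theta$ has one of the same type.
\end{theorem}
\begin{proof}
Assume that $s>0$ and that the leaving edges go east. Let $y$ be an obstruction at $\theta'$. By Lemma \ref{lem:truncate} we may assume that $y=0$ on $Z$, and by Lemma \ref{lem:core}(b) we have $A\subset Z$. Moreover:
\begin{equation}\label{eq:side}
\text{if one side of a face lies in $Z$, then the other side lies in $Z$ or is positive.}
\end{equation}
The longitudes on $B$ are unchanged, so it suffices to show that $y$ is convex at $\theta$.

No east edge or vertical edge enters $A$. Hence the angles of a triple change only if $a\in A$ and $b\notin A$. In that case $y_{a}=0$.

Suppose first that $y_{m}\leq0$. For a face triple, (\ref{eq:side}) gives $y_{b}\geq0$. For a vertical triple it gives $m\in Z$, so that $y_{m}=0$, and then $y_{b}\geq0$. In both cases (\ref{eq:convex}) holds at $\theta$.

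Now suppose that $y_{m}>0$. Then $m\notin A$, so the angles are $(\alpha',\beta)$ at $\theta'$ and $(\alpha,\beta)$ at $\theta$, with $\alpha=\alpha'+s$. If $\beta=0$, convexity at $\theta'$ gives $y_{m}\leq y_{b}$, which is the required inequality. If $\beta>0$, convexity at $\theta'$ forces $\alpha'>0$. Since the cotangent decreases on $(0,\pi)$,
\begin{equation}\label{eq:compare}
y_{m}\frac{\sin(\alpha+\beta)}{\sin\alpha}=y_{m}(\cos\beta+\cot\alpha\sin\beta)\leq y_{m}(\cos\beta+\cot\alpha'\sin\beta)\leq y_{b}.
\end{equation}
This is (\ref{eq:convex}) at $\theta$.
\end{proof}

In the language of (\ref{eq:secant}), inequality (\ref{eq:compare}) concerns a triangle with $d(o,a)=\frac{\pi}{2}$ and $d(o,b)<\frac{\pi}{2}$. It says that the secant becomes shorter when $oa$ is turned away from it.

\subsection{Contractibility result}
\begin{theorem}\label{thm:cell}
The set $\Theta^{\mathrm{I}}\subset\Theta$ where System I is solvable and the set $\Theta^{\mathrm{II}}\subset\Theta$ where System II is solvable are nonempty and contractible, and $\Theta^{\mathrm{II}}\subset\Theta^{\mathrm{I}}$. If $\tau=\iota f_{0}$ and $\Theta$ contains a \emph{symmetric} system, meaning that $\theta_{\iota i,\iota j}=\theta_{ij}$, then the symmetric systems in $\Theta^{\mathrm{I}}$ also form a nonempty contractible set.
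\end{theorem}
\begin{proof}
The inclusion follows from Theorem \ref{thm:criterion}. List the admissible sets in order of nondecreasing size. Untwist each in turn, letting $s$ grow from $0$ to the least current value of $|\theta_{ij}|$ on its leaving edges. This defines a continuous homotopy $\Phi_{t}$ of $\bar{\Theta}$, $0\leq t\leq1$, with $\Phi_{0}$ the identity. Once a set has been processed, one of its leaving edges has value zero from then on.

Suppose that $A$ is untwisted by a positive amount, and let $U$ be the core at the start of this step. The edges leaving $A$ have nonzero values of one sign, so $U\subset A$. By Lemma \ref{lem:core}(a), $U$ is admissible and has not yet been processed. Hence $U=A$, and Theorem \ref{thm:comparison} applies. It follows that $\Phi_{t}$ preserves the open set $G\subset\bar{\Theta}$ of systems with no obstruction of the given type.

At the end the core meets $B$, since otherwise it would be an unprocessed admissible set. By Lemmas \ref{lem:truncate} and \ref{lem:core}(b), there is then no obstruction at all. Thus $\Phi_{1}(\bar{\Theta})\subset G$.

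For $\theta\in\Theta$ and $0<\varepsilon\leq1$, the point $\Phi_{t}^{\varepsilon}(\theta)=(1-\varepsilon)\Phi_{t}(\theta)+\varepsilon\theta$ lies in $\Theta$. Taking $t=1$ and $\varepsilon$ small shows that $G\cap\Theta\neq\emptyset$. A map of a sphere into $G\cap\Theta$ extends to a map of a ball into the convex set $\Theta$. By compactness, for small $\varepsilon$ the homotopy $\Phi_{t}^{\varepsilon}$ keeps the sphere in $G$, and $\Phi_{1}^{\varepsilon}$ sends the ball into $G$. So the manifold $G\cap\Theta$ is contractible. By Theorem \ref{thm:criterion}, it is the set in question.

In the symmetric case we use only those admissible $A$ that are disjoint from $\iota A$ and not adjacent to it. We untwist $A$ and $\iota A$ by the same amount, which preserves symmetry. The core $U$ of a symmetric system belongs to this shorter list whenever it misses $B$. Indeed, if $U$ met $\iota U$, it would contain $B$. And an edge $ij$ from $U$ to $\iota U$ would give a second leaving edge, from $\iota j$ to $\iota i$, of the opposite sign.

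Each symmetric step is an untwisting from the north followed by one from the south. Having an obstruction of type I is symmetric in $B$ and $C$, so Theorem \ref{thm:comparison} applies to both. The argument above now goes through in the convex set of symmetric systems.
\end{proof}

\section{The Projective Plane (Proof of the Conjecture)}\label{sec:rp}
Here $\tau=\iota f_{0}$. The cycles $B$ and $C$ are disjoint, and $\A$ contains the whole graph of $\Sigma$. Let $\Omega$ be the set of all valid systems, with arbitrary sign patterns. It is a nonempty open subset of an affine space of dimension $|V|-1$.

\subsection{Coordinates on the space of valid longitudes}
For a vertex $i$, put $e_{i}=\sum_{j}\max\{\theta_{ij},0\}$ and $w_{i}=\sum_{j}\max\{-\theta_{ij},0\}$. If $i$ lies on $B$ or $C$, these sums run over its two neighbors on that cycle. Otherwise they run over all its neighbors. Define
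\[
\Psi_{i}(\theta)=\log e_{i}-\log w_{i}+\sum_{k}\tan\frac{\theta_{ik}}{2},
\]
where $k$ runs over the vertices sharing a face of $\A$ with $i$.

\begin{proposition}\label{prop:psi}
The map $\Psi:\Omega\to\R^{V}/\R(1,\ldots,1)$ is a homeomorphism.
\end{proposition}
\begin{proof}
Let $\theta'_{ij}=\theta_{ij}+g_{j}-g_{i}$ with $g$ nonconstant. At a maximum of $g$ that has a neighbor with a smaller value, $\Psi_{i}(\theta')<\Psi_{i}(\theta)$. The reverse holds at a suitable minimum. So $\Psi$ is injective, and by invariance of domain it is open. It remains to show that it is proper.

Let $\theta^{r}\in\Omega$ and $c_{r}\in\R$ be such that all $\Psi_{i}(\theta^{r})-c_{r}$ are bounded. Passing to a subsequence and using east--west symmetry, we may assume that $\theta^{r}\to\theta$ and that $c_{r}$ is bounded below. We must show that $\theta$ is valid.

Call $i$ \emph{blocked} in either of two cases:
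\begin{enumerate}
\item $i\in B\cup C$, and $\theta$ vanishes on the edge from $i$ to its successor on that cycle;
\item $\theta_{ik}=-\pi$ for some $k$ sharing a face of $\A$ with $i$, and $\theta_{ij}<0$ for some neighbor $j$.
\end{enumerate}
A face of width $\pi$ has a blocked vertex, namely an eastmost vertex adjacent along the face to one that is not eastmost.

If $i$ is blocked, a term of $\Psi_{i}(\theta^{r})$ tends to $-\infty$, so another term must tend to $+\infty$. One possibility is that $i$ is westmost in a face of width $\pi$. Then that face has a blocked vertex $i'$ with $\theta_{ii'}=\pi$. The other is that $w_{i}(\theta)=0$. Then $i\in B\cup C$, and its predecessor $i'$ is blocked, with $\theta_{ii'}=0$. In both cases $\theta^{1}_{ii'}<\theta_{ii'}$. Iterating produces a closed chain of such steps. But $\theta^{1}$ and $\theta$ have equal sums along a closed chain. So no vertex is blocked.

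Hence (V2) holds for $\theta$, and $\theta>0$ along $B$ and $C$. Then $\Psi_{i}(\theta^{r})$ is bounded for $i\in B$, so $c_{r}$ is bounded. Consequently each vertex either has both an east and a west edge for $\theta$, or is \emph{flat}, meaning that all its edges are vertical. We exclude flat vertices by Tutte's $K_{3,3}$ argument \cite{Tutte}.

Let $K$ be a component of the subgraph of flat vertices. It misses $B$, so by $3$-connectivity it has three distinct neighbors, and they are not flat. Lift $K$ and these neighbors to the universal cover of $\A$, where they have a common longitude $\varphi_{*}$. From each of the three starts an infinite eastward path, along which the longitude tends to $+\infty$. All three paths meet a far translate of a fixed path from $C$ to $B$. So the three neighbors are adjacent to one connected subgraph of $\{\varphi>\varphi_{*}\}$. Likewise, they are adjacent to one connected subgraph of $\{\varphi<\varphi_{*}\}$. Together with $K$ this gives a $K_{3,3}$ minor in a planar graph, a contradiction.
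\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:rp}
Consider a convex subdivision of $\RP$ with $n$ vertices, for example a geodesic triangulation. The space $X(\Sigma,\iota)$ of convex subdivisions of the same combinatorial type is homeomorphic to $SO(3)\times\R^{2n-3}$, and each orbit map $SO(3)\to X(\Sigma,\iota)$ is a homotopy equivalence. In particular, Conjecture \ref{conj} holds for $\RP$.
\end{theorem}
\begin{proof}
The homeomorphism $\Psi$ commutes with $\iota$. It therefore maps the set $\Omega^{\iota}$ of symmetric valid systems onto a linear subspace, so $\Omega^{\iota}$ is contractible.

Partition $\Omega^{\iota}$ by sign patterns, listed by nondecreasing number of vertical edges. The pieces are relatively open convex sets. Let $F\subset\Omega^{\iota}$ be the open set where System I is solvable. By Theorem \ref{thm:cell}, $F$ meets each piece in a nonempty contractible set. By Lemma \ref{lem:top}(b), $F$ is contractible.

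A symmetric system differs from that of a fixed point of $\X^{\iota}$ by $g_{j}-g_{i}$, where $g\circ\iota-g$ is constant and hence zero. So it satisfies $\varphi_{\iota i}=\varphi_{i}+\pi$. Since $\iota$ exchanges north and south, if $h$ solves System I, then so do $-h\circ\iota$ and the odd function $h-h\circ\iota$. By Lemma \ref{lem:heights}, the projection $(p,z)\mapsto p$ therefore maps $\X^{\iota}$ onto a copy of $(0,\infty)^{n}\times F$, with convex fibers. So $\X^{\iota}$ is contractible by Lemma \ref{lem:top}(a), and Proposition \ref{prop:reduction} finishes the proof.
\end{proof}

\section{Realization Spaces of Complete Fans}\label{sec:fans}
Without the symmetry, the pole $o$ can move from one cell to another. We handle this by comparing with drawings in the plane. We use Tutte's theorem \cite{Tutte} with nonsymmetric weights (\cite{Floater}, \cite{GGT}): \emph{Place the boundary of a face of a $3$-connected planar graph as a strictly convex polygon, and require each other vertex to be a prescribed convex combination of its neighbors, with positive weights. These equations have a unique solution, and it is an embedding with strictly convex faces.}

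\begin{theorem}\label{thm:fans}
If $\Sigma$ has $n$ vertices, then $X(\Sigma)$ is homeomorphic to $SO(3)\times\R^{2n-3}$, and each orbit map $SO(3)\to X(\Sigma)$ is a homotopy equivalence.
\end{theorem}
\begin{proof}
Let $\X_{0}$ consist of the families $v_{i}=r_{i}(q_{i},1)$ with $r_{i}>0$, where $q$ is a plane drawing of $\Sigma$ with outer face $f_{0}$ and strictly convex inner faces. We require that $B$ be a strictly convex counterclockwise polygon with the origin in its interior, and that $q_{i_{0}}$ lie on the positive first axis.

We first show, as in \cite{Luo}, that $\X_{0}$ is contractible. Choose positive weights that express the inner vertices through their neighbors and depend continuously on $q$. Deform them linearly to equal weights. By Tutte's theorem, this retracts the space of drawings onto a copy of the space of boundary polygons. A boundary polygon is given by $\theta|_{B}$, which ranges over a convex set, and by positive heights with $\kappa^{B}>0$. These heights can be deformed linearly to $1$.

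Let $Y$ and $Y_{0}$ be the images of $\X$ and $\X_{0}$ under $(p,z)\mapsto p$. Both are open in the same vector space. In both cases $p$ determines $\tau$: it is the only cell not contained in $f_{0}$ whose vectors $p_{i}$ have $0$ in the relative interior of their convex hull. By Lemma \ref{lem:heights}, $Y$ consists of the $p$ whose longitudes are valid and admit a solution of System I.

Similarly, $Y_{0}$ consists of the $p$ whose longitudes are valid and admit a solution of System II. A point of $\X_{0}$ clearly gives such a solution. Conversely, since $\kappa^{B}>0$, we can subtract a linear function from any solution to make it positive on $B$. Replace $f_{0}$ by the triangles joining $B$ to $-o$. As in Lemma \ref{lem:heights}, the result is a homeomorphism onto $\Sp$. The new triangles cover a neighborhood of the closed southern hemisphere, so the other faces lie in the open northern hemisphere and give a point of $\X_{0}$.

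The fibers of both projections are cut out by linear inequalities. Hence $\X\simeq Y$ and $\X_{0}\simeq Y_{0}$. By Theorem \ref{thm:cell}, $Y_{0}\subset Y$.

Partition $Y$ according to $(\tau,\chi)$. In polar coordinates each piece is an embedded submanifold $(0,\infty)^{V}\times\Theta^{\mathrm{I}}$, and it meets $Y_{0}$ in $(0,\infty)^{V}\times\Theta^{\mathrm{II}}$. Both are contractible by Theorem \ref{thm:cell}. If a limit of points of one piece lies in another piece, then either $\tau$ is replaced by a proper face of $\tau$, or $\tau$ is unchanged and $\chi$ acquires more zeros. So the pieces can be ordered as in Lemma \ref{lem:top}(b), and $Y_{0}\simeq Y$. Therefore $\X$ is contractible, and Proposition \ref{prop:reduction} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
We have determined the spaces of convex subdivisions of both closed surfaces of constant positive curvature. In particular, any two convex drawings of the same type on $\RP$, or of the same type and orientation on $\Sp$, are joined by a morph that keeps every face strictly convex. Combined with Steinitz's theorem, this shows that every complete pointed fan in $\R^{3}$ can be deformed, without changing its combinatorics, into the fan over the faces of a polytope.

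Our argument gives no bound on the number of steps of such a morph, since the parameter $\varepsilon$ in Theorem \ref{thm:cell} comes from compactness. It also does not address drawings in $\RP$ whose edges must minimize length. Finally, one may ask for the analogue of Theorem \ref{thm:rp} for other finite subgroups of $O(3)$. The groups with no invariant axis would need a substitute for longitudes.

\end{document}
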